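\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
{\large\bf ON THE SLOPE OF IRREGULAR FIBRATIONS\\
WHICH ARE NOT DOUBLE COVERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

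\setcounter{section}{-1}
\section{Introduction}

Let $f:S\to B$ be a fibration of a smooth complex projective surface over a
smooth curve of genus $b$, with connected general fibre $F$ of genus $g$.
Unless we say otherwise, $g\geq2$ and $f$ is relatively minimal. Nothing is
assumed about the singular fibres. The relative invariants of $f$ are
$$
K^2_{S/B}=(K_S-f^*K_B)^2,\qquad \chi_f=\chi(\cO_S)-(b-1)(g-1),\qquad
q_f=q(S)-b .
$$
If $f$ is not locally trivial then $\chi_f>0$, and the {\it slope} of $f$ is
$\lambda(f)=K^2_{S/B}/\chi_f$. It is at most $12$, and its basic lower bound
is the following.

\begin{theorem}[Cornalba--Harris \cite{CH}, Xiao \cite{X}]
If $f$ is not locally trivial, then $\lambda(f)\geq4-\frac4g$.
\end{theorem}

Xiao also proved that $\lambda(f)\geq4$ when $q_f>0$. Barja and Zucconi
\cite{BZ} looked for bounds which increase with $q_f$. They treated
separately the {\it double cover fibrations}, those with a rational map of
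degree two onto another fibration over $B$. Equivalently, $S$ has an
involution over $B$. For all other fibrations they obtained such a bound
\cite[Theorem 0.7]{BZ}. It is always less than $6$, and it is at most
$4+\frac{q_f-2}{g-q_f-2}$ when $q_f\geq2$ and $g\geq\frac32q_f+2$.

Later Barja and Stoppino \cite{BS} conjectured that
$\lambda(f)\geq4(g-1)/(g-q_f)$ when $q_f<g-1$. This is the slope of smooth
double covers of a product (see also \cite{CS}). Lu and Zuo gave
counterexamples with $q_f=(g+1)/2$ and proved the next result.

\begin{theorem}[Lu--Zuo \cite{LZ}]
Let $f$ be not locally trivial, with $q_f>0$. Then
$\lambda(f)>4(g-1)/(g-q_f/2)$, and the conjectured bound holds if
$q_f\leq g/9$. If $f$ is not a double cover fibration, then
$\lambda(f)\geq9/2$.
\end{theorem}

We return to the hypothesis of Barja and Zucconi and ask for the best bound
once double covers are excluded. Our main result is the following.

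\begin{theorem}\label{main}
Let $f:S\to B$ be a relatively minimal fibration with $q_f\geq1$ which is
neither locally trivial nor a double cover fibration.
\begin{itemize}
\item[(i)] If $g\geq6q_f-5$, then
$$
\lambda(f)\geq\frac{24(g-1)}{5g+1-6q_f}.
$$
\item[(ii)] If $g\leq6q_f-5$, then $\lambda(f)\geq6$.
\item[(iii)] If the Albanese map of $S$ is not birational on $F$, then the
inequality in (i) holds with no condition on $g$.
\end{itemize}
\end{theorem}

The bound in (i) is attained for every pair $(g,q_f)$ in its range with
$g\equiv1\pmod3$. For the other genera $g\geq9$ it is within $3/(2g-3)$ of the
best possible. In particular $9/2$ is replaced by the optimal constant $24/5$.
The theorem improves the bound of \cite{BZ} for all $(g,q_f)$, and it exceeds
the value conjectured in \cite{BS} whenever $g>3q_f-2$. We do not know whether
the inequality in (i) holds in the whole range $g\geq3q_f+1$; see Remark
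\ref{open}.

The main step is a comparison between the slopes of two fibrations, one of
which covers the other.

\begin{theorem}\label{covers}
Let $f:S\to B$ and $\phi:V\to B$ be relatively minimal fibrations of genera
$g\geq2$ and $\gamma\geq1$, with $f$ not locally trivial. Let
$S\dashrightarrow V$ be a dominant map over $B$ of degree $n$, and assume that
the extension $\C(S)/\C(V)$ has no automorphism of order two. Put
$$
\Lambda=\frac{24(g-1)}{5(g-1)-2n(\gamma-1)}.
$$
\begin{itemize}
\item[(i)] If $\chi_\phi=0$, then $\lambda(f)\geq\Lambda$.
\item[(ii)] If $\chi_\phi>0$ and $\gamma\geq2$, then
$\lambda(f)\geq\min\{\Lambda,\lambda(\phi)\}$.
\end{itemize}
\end{theorem}

For $n=3$ the number $\Lambda$ has appeared before. Stankova-Frenkel \cite{SF}
obtained it for semistable trigonal fibrations ($\gamma=0$). Enokizono
\cite{E1} obtained it for primitive cyclic triple covers with $g$ large
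compared with $\gamma$. Here the cover has any degree and need not be Galois.

As an application we get the sharp form of the bound
$\lambda(f)\geq4+\frac{c-1}{g-c}$ of \cite[Theorem 0.8]{BZ}.

\begin{theorem}\label{pencil}
Assume that $f$ is neither locally trivial nor a double cover fibration. If
$S$ has a morphism onto a smooth curve of genus $c\geq1$ which is not constant
on $F$, then
$$
\lambda(f)\geq\frac{24(g-1)}{5g+1-6c}.
$$
This bound is attained for all $c\geq1$ and all $g\geq3c+1$ with
$g\equiv1\pmod3$.
\end{theorem}

Instead of Xiao's method, we apply the Hodge index theorem on the fibre
product of a cover with itself. The index theorem is used in a related way in
\cite{SF}, and by Kulikov \cite{Ku} on fibre products of generic covers of the
plane. The difficulty is to allow arbitrary singularities. In \S1 we measure
their effect by a local number. In \S2 we show that this number has the right
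sign, and we prove Theorem \ref{covers}. In \S3 we use Pardini's covering
trick \cite{Pa} to get $\lambda(f)\geq6$ when the Albanese map is birational
on $F$, and we deduce Theorems \ref{main} and \ref{pencil}. In that birational
case Barja \cite{Ba} had obtained $\lambda(f)\geq5$. The absolute counterpart
$K_S^2\geq6\chi(\cO_S)$ is studied in the recent preprint \cite{Sev}, which we
do not use.

\section{Preliminaries}

We use the Hodge index theorem on a smooth projective surface in this form: if
$N$ is nef and not numerically trivial and $DN=0$, then $D^2\leq0$. We also use
its consequence that two effective divisors of positive square have positive
product.

A {\it covering} is a proper, surjective, generically finite holomorphic map
$\pi:X\to Y$ of smooth surfaces. We write $n$ for its degree and
$X\to\bar X\to Y$ for its Stein factorization. It is {\it minimal} if $X$ is
the minimal resolution of $\bar X$. Curves mapped to points of $Y$ are called
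{\it exceptional}. When $Y$ is not projective, it will be a small ball or a
blow-up of one. We then assume that everything extends over a larger ball, so
that the discrete sets below are finite.

Let $R$ be the divisor of the Jacobian of $\pi$. The sheaf
$\Omega_{X/Y}=\Omega_X/\pi^*\Omega_Y$ is an $\cO_R$-module. If $X$ and $Y$ are
projective we put
$$
s(\pi)=\chi(\Omega_{X/Y})-\chi(\cO_R).
$$

\begin{lemma}\label{formula}
Suppose that $\phi:Y\to B$ and $f=\phi\circ\pi$ are fibrations, of any genus
and not necessarily relatively minimal. Put $L=\pi^*K_{Y/B}$. Then
$$
12(\chi_f-n\chi_\phi)=2R^2+3RL-s(\pi).
$$
\end{lemma}

\begin{proof}
Riemann--Roch gives $s(\pi)=nc_2(Y)-c_2(X)+K_XR$. Since $K_X=\pi^*K_Y+R$,
Noether's formula turns this into
$$
12(\chi(\cO_X)-n\chi(\cO_Y))=2R^2+3R\,\pi^*K_Y-s(\pi).
$$
Now subtract the equality $12(b-1)(g-1-n(\gamma-1))=3R\,f^*K_B$, where
$\gamma$ is the genus of $\phi$. This equality is Hurwitz's formula on $F$.
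\end{proof}

Let $\bar\Gamma$ be the closure in $\bar X\times_Y\bar X$ of the complement of
the diagonal. As $\bar X\to Y$ is flat, every component of $\bar\Gamma$
dominates $Y$. Choose a resolution $\Gamma\to\bar\Gamma$, possibly
disconnected, on which the first projection lifts to $p:\Gamma\to X$. The map
$p$ has degree $n-1$. Let $\Delta$ be the reduced sum of the non-exceptional
curves of $\Gamma$ which lie over the diagonal of $\bar X\times\bar X$. For a
function $z$ on $\bar X$ we write $z_1,z_2$ for its two pull-backs to $\Gamma$.

Outside finitely many fibres, $\pi$ is locally of the form
$(u,v)\mapsto(u^e,v)$. We call such points {\it ordinary}. Near the
corresponding point of the diagonal, $\bar\Gamma$ consists of the $e-1$ sheets
$u_2=\zeta u_1$, $v_2=v_1$, where $\zeta^e=1$ and $\zeta\neq1$. On each sheet
$\Delta=\{u_1=0\}$. Hence $p_*\Delta$ is the non-exceptional part of $R$.
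Moreover, outside finitely many fibres, $\Omega_{X/Y}$ is invertible on $R$ and
$dz\mapsto z_1-z_2$ defines an isomorphism
\begin{equation}\label{conormal}
p^*\Omega_{X/Y}|_\Delta\simeq\cO_\Gamma(-\Delta)|_\Delta .
\end{equation}

\begin{definition}
A $\Q$-divisor $D=\Delta+W$ on $\Gamma$ is {\it admissible} if $W$ is
effective, exceptional and lies over the diagonal, and if $p_*D=R$.
\end{definition}

We want an admissible divisor with $D^2+s(\pi)\geq0$. We first write this
number as a sum of local terms.

Let $\alpha$ be a map of coherent sheaves on $X$ which is bijective outside
finitely many fibres of $\pi$. Put
$\ind\alpha=\chi(\coker\alpha)-\chi(\ker\alpha)$. The index is additive in
compositions and in exact sequences. It extends to {\it meromorphic
isomorphisms}, that is, composites of such maps and of their inverses.

A {\it frame} is a meromorphic isomorphism $\theta$ from $\cO_R$ to
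$\Omega_{X/Y}$. To give a frame is to give, along each non-exceptional
component of $R$, a meromorphic section of $\Omega_{X/Y}$ which generates it
outside a finite set. By (\ref{conormal}), $\theta$ gives a meromorphic section
of $\cO_\Gamma(-\Delta)$ on the normalization of $\Delta$. Let
$\dv_\Delta\theta$ be its divisor. For $D=\Delta+W$ with $W$ exceptional, put
$$
s(\pi,\theta)=\ind\theta,\qquad
D^2_\theta=-\deg\dv_\Delta\theta+(2\Delta+W)W,\qquad
\delta(D)=D^2_\theta+s(\pi,\theta).
$$
In the projective case $s(\pi,\theta)=s(\pi)$ and $D^2_\theta=D^2$. In general
each of these numbers is a finite sum of contributions from the points
$x\in\bar X$, and we write $\delta(D)=\sum_x\delta_x(D)$.

\begin{lemma}\label{local}
The number $\delta_x(D)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $\sum r_iC_i$ be the non-exceptional part of $R$, and replace $\theta$ by
$h\theta$ with $h$ meromorphic. Let $o_i$ be the total order of $h$ at the
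points of the normalization of $C_i$ lying over $x$. Modulo sheaves supported
in finitely many fibres, $\cO_R$ has a filtration with $r_i$ invertible
quotients on the normalization of each $C_i$. So the contribution of $x$ to
$\ind\theta$ increases by $\sum r_io_i$. Since $p_*\Delta=\sum r_iC_i$, its
contribution to $\deg\dv_\Delta\theta$ increases by the same amount.
\end{proof}

We record three further properties.

(a) Exceptional curves span a negative definite lattice. Hence $\delta$ is a
concave function of $W$. It is unchanged by pull-back to a higher resolution of
$\bar\Gamma$, and it does not decrease under push-forward. Both operations
preserve admissibility.

(b) Let $z$ be a holomorphic function on $\bar X$ which separates the points of
a general fibre, and such that $(\pi,z)$ is an immersion outside a finite set.
Then $dz$ is a frame. If $w=z_1-z_2$, then $W\cdot\dv w=0$, and so
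\begin{equation}\label{dz}
D^2_{dz}=D\cdot(D-\dv w).
\end{equation}
The supports of the two factors meet in a compact set, so this product is
defined.

(c) Over an ordinary point $x$ we may take for $\Gamma$ the normalization of
$\bar\Gamma$, with $W=0$ and $\theta=du$. Then $\delta_x(D)=0$.

\begin{definition}
A finite map germ $(\bar X,x)\to(\C^2,0)$ from a normal surface is {\it good}
if the minimal covering which it defines over a small ball has an admissible
divisor $D$ with $\delta(D)\geq0$.
\end{definition}

By (a), goodness does not depend on the choice of $\Gamma$. Suppose that a
minimal covering is good at every point of $\bar X$. By Lemma \ref{local} and
(c), the local divisors $W$ then add up to give an admissible divisor with
$\delta(D)\geq0$.

\begin{lemma}\label{blowup}
\begin{itemize}
\item[(i)] If $\sigma:X'\to X$ is the blow-up of a point, then
$s(\pi\sigma,\theta)=s(\pi,\theta)-2$.
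\item[(ii)] Suppose that $\pi$ factors through $\pi':X\to Y'$, where $Y'\to Y$
is the blow-up of a point with exceptional curve $E$. Let $Z=\pi'^*E$, let $R'$
be the Jacobian divisor of $\pi'$, and let $\theta$ be a frame for $\pi'$. Then
$$
s(\pi,\theta)=s(\pi',\theta)+R'Z+2Z^2 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $G$ be the curve contracted by $\sigma$. There are exact sequences
$$
0\to\sigma^*\Omega_{X/Y}\to\Omega_{X'/Y}\to\Omega_G\to0,\qquad
0\to\cO_G\to\cO_{\sigma^*R+G}\to\sigma^*\cO_R\to0 .
$$
The sheaves $\Omega_{X/Y}$ and $\cO_R$ are cokernels of injective maps of
vector bundles, so they are the derived direct images of their pull-backs.
Hence the index changes by $\chi(\Omega_G)-\chi(\cO_G)=-2$.

(ii) We have $\Omega_{Y'/Y}\simeq\cO_E(2E)$ and $R=R'+Z$. This gives exact
sequences
$$
0\to\cO_Z(2Z)\to\Omega_{X/Y}\to\Omega_{X/Y'}\to0,\qquad
0\to\cO_Z(-R')\to\cO_R\to\cO_{R'}\to0 .
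$$
The index changes by $\chi(\cO_Z(2Z))-\chi(\cO_Z(-R'))=2Z^2+R'Z$.
\end{proof}

\section{The slope of covers}

We shall prove that every germ is good. The next lemma allows us to replace the
given map by a general one, while keeping the singularity fixed.

\begin{lemma}\label{special}
Let $\pi,\ell:(\bar X,x)\to(\C^2,0)$ be holomorphic germs on a normal surface,
with $\pi$ finite. Put $\pi_t=\pi+t\ell$. Assume that, for all small $t\neq0$,
the map $\pi_t$ is good at every point of a fixed neighbourhood of $x$. Then
$\pi$ is good at $x$.
\end{lemma}

\begin{proof}
{\bf Step 1: the family.} Choose a ball $U$, a disc $T$ and a neighbourhood
$\bar\cX$ of $(x,0)$ in $\bar X\times T$ such that
$$
\Pi=(\pi_t,t):\bar\cX\to U\times T
$$
is finite and $\Pi^{-1}(0)=\{(x,0)\}$. We shrink $U$, and then $T$, whenever
needed. In particular all points other than $x$ are ordinary for $\pi$. Let $X$
be the minimal resolution of $\bar X$, and let $\cX\subset X\times T$ be the
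preimage of $\bar\cX$. Let $\cR$ be the Jacobian divisor of $\cX\to U\times T$,
with fibres $R_t$.

Let $z$ be a general linear function in an embedding of $\bar X$. It separates
the points of a general fibre of $\pi$, and $(\pi,z)$ is an immersion outside
$x$.

Let $\bar\cG$ be the closure of the complement of the diagonal in
$\bar\cX\times_{U\times T}\bar\cX$. Take a projective resolution
$\cG\to\bar\cG$ on which the first projection lifts to $p:\cG\to\cX$, and put
$w=z_1-z_2$. For $t\neq0$ the fibre $\Gamma_t$ of $\cG$ is a resolution of the
surface $\bar\Gamma$ attached to $\pi_t$. We may assume that the central fibre
is
$$
\Gamma+\sum_Pm_PP,
$$
where $\Gamma$ is a resolution of the surface $\bar\Gamma$ attached to $\pi$,
and the $P$ are smooth surfaces which do not dominate $U$. Here $\Gamma$ has
multiplicity one because $\pi$ is generically \'etale. Each $P$ either is
projective and lies over $o=(x,x,0)$, or is non-compact and maps onto a curve
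of $\bar\Gamma$ through $o$.

Let $G_1,\dots,G_k$ be the prime divisors of $\cG$, not contained in the
central fibre, whose images in $U\times T$ are curves. Let
$\Sigma\subset\bar\cX$ be the union of the first projections of the $G_i$, of
$\{x\}\times T$, and of the locus where $(\Pi,z)$ is not an immersion. After
shrinking, $\Sigma$ is finite over $T$ and meets $t=0$ only at $x$.

The sheaves $\cO_\cR$ and $\Omega_{\cX/U\times T}$ are flat over $T$. Indeed,
they are cokernels of maps of vector bundles which are injective on each fibre.
The map $dz$ between them is bijective outside the preimage of $\Sigma$, which
is proper over $T$. So the Euler characteristic of its cone is constant in $t$:
\begin{equation}\label{sconst}
s(\pi_t,dz)=s(\pi,dz).
\end{equation}

{\bf Step 2: the divisor.} Fix a small $t\neq0$ and an admissible divisor $D_t$
on $\Gamma_t$ with $\delta(D_t)\geq0$. The exceptional curves of $\Gamma_t$ are
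the components of the $G_i\cap\Gamma_t$. They form a finite local system over
$T\setminus\{0\}$, along which their intersection numbers and their images
under $p_*$ are constant. Thus monodromy preserves admissibility and $\delta$.
By concavity we may replace $D_t$ by its average under monodromy. It is then
the restriction of an effective $\Q$-divisor $\cD_1$ on $\cG$ which lies over
the diagonal and has no component in the central fibre. From now on
$D_t=\cD_1|_{\Gamma_t}$. This divisor is admissible with $\delta(D_t)\geq0$ for
every small $t\neq0$.

We put $\cD=\cD_1+\sum c_PP$, with coefficients chosen as follows. If $P$ is
non-compact and lies over the diagonal, $c_P$ is the order of $w$ along $P$.
For the other non-compact $P$ we put $c_P=0$.

If $P$ is compact, let $\gamma_P$ be a general fibre of $P\to p(P)$ when $p(P)$
is a curve, and an ample curve on $P$ when $p(P)$ is a point. In both cases
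$\gamma_P$ is a non-zero nef class on $P$. We claim that there are rational
numbers $c_P\geq0$ such that
\begin{equation}\label{orth}
\cD\cdot\gamma_P=0\quad\mbox{for every compact }P .
\end{equation}

Let $M$ be the matrix with entries $M_{PP'}=P'\cdot\gamma_P$, indexed by the
compact components. Its off-diagonal entries are non-negative. Since $\cG$ is
projective and generically finite over a Stein space, it carries an effective
divisor whose negative is relatively ample. The coefficients of this divisor
along the compact $P$ form a vector $v\geq0$ such that all entries of $Mv$ are
negative. In particular all entries of $v$ are positive.

It follows that $Mc\leq0$ implies $c\geq0$. Otherwise take the least $r>0$ with
$c+rv\geq0$. At a coordinate where $c+rv$ vanishes, $M(c+rv)$ would be both
non-negative and negative. So $M$ is invertible. Now (\ref{orth}) has the form
$Mc=-y$ with $y\geq0$, and the claim follows.

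Put $\cD'=\cD-\dv w$ and $D=\cD|_\Gamma$. Outside $\Sigma$ the map $(\Pi,z)$ is
a local embedding, and $w$ has order one along the components of $\cD_1$ other
than the $G_i$. Therefore:
\begin{itemize}
\item[$(*)$] outside the preimage of $\Sigma$, the divisor $\cD$ is the part of
$\dv w$ lying over the diagonal, and it is disjoint from $\cD'$.
\end{itemize}

{\bf Step 3: $D$ is admissible.} By $(*)$ we have $D=\Delta+W$, with $W$
effective and lying over $o$. It remains to compare $p_*D$ and $R$ along an
exceptional curve $C\subset X$. Let $A\subset X$ be a small disc transversal to
$C$ at a general point. The threefold $\bar\cG$ meets the diagonal only where
$\Pi$ is not \'etale, so $\cD$ is supported over $\cR$. Moreover
$\cR\cap(A\times T)$ is proper over $T$ when $T$ is small. Conservation of
number gives
$$
D_t\cdot p^*A=D\cdot p^*A+\sum_Pm_P\,\cD\cdot(p|_P)^*A .
$$
The curve $(p|_P)^*A$ is $\gamma_P$ if $p(P)=C$, and is empty otherwise. By
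(\ref{orth}) the sum vanishes. Hence $p_*D\cdot A=R_t\cdot A=R\cdot A$, as
required.

{\bf Step 4: $\delta(D)\geq0$.} By $(*)$ the supports of $\cD$ and $\cD'$ meet
in a set which is proper over $T$. Conservation of number and (\ref{dz}) give
$$
(D_t)^2_{dz}=D^2_{dz}+\sum_Pm_P\,(\cD\cdot\cD'\cdot P).
$$
If $P$ is compact, then $\cD\cdot\cD'\cdot P=(\cD|_P)^2$. This is non-positive
by (\ref{orth}) and the index theorem.

If $P$ is not compact, it is fibred over a disc. One of the two divisors
restricts on $P$ to a divisor $N$ supported in the fibre over $o$. By $(*)$
this holds for $\cD'$ if $P$ lies over the diagonal, and for $\cD$ if it does
not. Since $\cD$ and $\cD'$ have the same degree on every compact curve, we get
$\cD\cdot\cD'\cdot P=N^2$. This is non-positive by Zariski's lemma.

Thus $D^2_{dz}\geq(D_t)^2_{dz}$, and (\ref{sconst}) gives
$\delta(D)\geq\delta(D_t)\geq0$.
\end{proof}

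The following is the key local result. It is akin to the Durfee-type inequality
proved for hypersurface singularities in \cite{E2}.

\begin{proposition}\label{good}
Every finite germ $\pi:(\bar X,x)\to(\C^2,0)$ from a normal surface is good.
\end{proposition}

\begin{proof}
{\bf First case: $x$ is a smooth point.} If $d\pi(x)\neq0$, choose $z$ so that
$(\pi,z)$ is an embedding. Then $dz:\cO_R\to\Omega_{X/Y}$ is an isomorphism.
The divisor $D=\dv(z_1-z_2)$ is admissible, and $\delta(D)=0$ by (\ref{dz}).

In general, the multiples of the matrices $d\pi(x')$, for $x'$ near $x$, depend
on three parameters. So there is a linear map $\ell:\C^2\to\C^2$ which is not
among them. For $t\neq0$ the differential of $\pi+t\ell$ vanishes nowhere, and
Lemma \ref{special} applies.

{\bf Second case: $x$ is singular.} A normal surface singularity is resolved by
finitely many rounds of normalized blow-ups of singular points \cite{Z,Li}. We
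argue by induction on the number of rounds.

Let $\mathfrak m$ be the maximal ideal of $x$. Two elements of $\mathfrak m$
generate a reduction of $\mathfrak m$ if their linear parts have no common zero
on the projectivized tangent cone. If $\ell$ is a general linear projection,
the components of $\pi+t\ell$ have this property for all but finitely many $t$.
By Lemma \ref{special} and the first case, we may therefore assume that the
components of $\pi$ generate a reduction of $\mathfrak m$.

Let $Y$ be a small ball, and let $d\geq2$ be the degree of $\pi$ over it. Let
$Y'\to Y$ be the blow-up of the origin, with exceptional curve $E$. The
normalized blow-up $\bar X'$ of $\mathfrak m$ is finite over $Y'$. Let $X'$ be
its minimal resolution and $\pi':X'\to Y'$ the induced minimal covering, with
Jacobian divisor $R'$. Put $Z=\pi'^*E$. Then
$\mathfrak m\cO_{X'}=\cO_{X'}(-Z)$ and $Z^2=-d$.

\medskip\noindent{\bf Claim.} The number $\mu=R'Z$ satisfies $\mu\geq2d-2$.

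\medskip
A general linear function on $Y$ has divisor $Z+C$ on $X'$, where $C$ is a
Stein curve. As $\cO(C)\simeq\cO(-Z)$, the sequence
$0\to\cO\to\cO(C)\to\cO_C(C)\to0$ gives $h^1(\cO(-Z))\leq h^1(\cO)$. The
sections of $\cO(-Z)$ are the functions vanishing at $x$, so they have
codimension one in $H^0(\cO)$. Hence
$$
\chi(\cO_Z)=1+h^1(\cO(-Z))-h^1(\cO)\leq1 .
$$
By adjunction $K_{X'}Z\geq d-2$. Since $K_{X'}\sim R'+Z$, the Claim follows.

\medskip
By induction $\pi'$ is good at every point of $\bar X'$. Let $D'$ be an
admissible divisor for $\pi'$ with $\delta(D')\geq0$, on a surface
$p:\Gamma\to X'$. The same $\Gamma$ serves for the covering $X'\to Y$. Put
$$
D=D'+\frac1{d-1}\,p^*Z .
$$
The divisor $p^*Z$ lies over $(x,x)$, and $p_*D=R'+Z$. So $D$ is admissible for
$X'\to Y$.

Let $\theta$ be a frame for $\pi'$. The number $(D')^2_\theta$ is the same
whether we work over $Y'$ or over $Y$, because on a compact curve a frame
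computes the usual intersection number. The projection formula and Lemma
\ref{blowup}(ii) give
$$
D^2_\theta=(D')^2_\theta+\frac{2\mu-d}{d-1},\qquad
s(X'\to Y,\theta)=s(\pi',\theta)+\mu-2d .
$$
By the Claim, for the covering $X'\to Y$ we get
$$
\delta(D)\geq\frac{3d-4}{d-1}-2=\frac{d-2}{d-1}\geq0 .
$$
Finally, $X'$ is obtained from the minimal resolution $X$ of $\bar X$ by
blowing up points. The divisor $D$ remains admissible for $X\to Y$, and by
Lemma \ref{blowup}(i) the number $\delta(D)$ can only increase.
\end{proof}

\begin{theorem}\label{global}
Let $\pi:X\to Y$ be a minimal covering of projective surfaces, of degree
$n\geq2$.
\begin{itemize}
\item[(i)] If the monodromy of $\pi$ is doubly transitive, then
$-s(\pi)\leq R^2/(n-1)$.
\item[(ii)] If $\C(X)/\C(Y)$ has no automorphism of order two, there is a
$\Q$-divisor $Q$ with $0\leq Q\leq R$ and $-s(\pi)\leq\frac12Q^2$.
\end{itemize}
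\end{theorem}

\begin{proof}
By Proposition \ref{good} there is an admissible $D$ with $D^2\geq-s(\pi)$. Let
$\Gamma_j$ be the components of $\Gamma$ and $d_j$ their degrees over $X$. Put
$D_j=D|_{\Gamma_j}$ and $R_j=p_*D_j$. The $R_j$ are effective and their sum is
$R$. On $\Gamma_j$ the class $D_j-\frac1{d_j}p^*R_j$ is orthogonal to all
pull-backs from $X$, so its square is non-positive. Hence
\begin{equation}\label{sum}
-s(\pi)\leq\sum_jD_j^2\leq\sum_j\frac{R_j^2}{d_j}.
\end{equation}
In case (i) there is only one component, of degree $n-1$, and we are done.

In case (ii), a component with $d_j=1$ is the graph of an automorphism
$\sigma\neq1$ of $\bar X$ over $Y$. The graph of $\sigma^{-1}$ is a different
component $\Gamma_k$. The divisors $R_j$ and $R_k$ have the same
non-exceptional part, namely the curves fixed pointwise by $\sigma$. So
$(R_j-R_k)^2\leq0$, that is,
$$
R_j^2+R_k^2\leq\tfrac12(R_j+R_k)^2 .
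$$
After merging these pairs, we may assume that all denominators in (\ref{sum})
are at least $2$. Let $Q$ be the sum of the $R_j$ of positive square. Their
mutual products are positive, so $-s(\pi)\leq\frac12Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
If $n=1$ then $S\simeq V$, so assume $n\geq2$. Let $X$ be the minimal
resolution of the normalization of $V$ in $\C(S)$, and let $\pi:X\to V$ be the
resulting minimal covering. Since $f$ is relatively minimal, there is a
birational morphism $X\to S$.

Let $K$ and $L$ be the pull-backs to $X$ of $K_{S/B}$ and $K_{V/B}$. Both are
nef, and $K^2>0$. Write $K_{X/B}=K+G$, with $G$ effective and contracted in
$S$. Then $R=K+G-L$, and
$$
2R^2+3RL=2K^2+2G^2-KL-GL-L^2\leq2K^2-KL-L^2 .
$$
Put $\beta=1$ in case (i), where $L^2=0$, and $\beta=12/\lambda(\phi)$ in case
(ii). In both cases $\beta\geq1$ and $12n\chi_\phi=\beta L^2$. Lemma
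\ref{formula} and Theorem \ref{global}(ii) give
\begin{equation}\label{chi}
12\chi_f\leq2K^2-KL+(\beta-1)L^2+\tfrac12Q^2,\qquad 0\leq Q\leq R .
\end{equation}

Set
$$
\rho=\frac{LF}{KF}=\frac{n(\gamma-1)}{g-1},\qquad
\nu=\frac{QF}{KF},\qquad \alpha=\frac{KL}{K^2}.
$$
Then $0\leq\nu\leq1-\rho$ and $0\leq KQ\leq KR=(1-\alpha)K^2$. The classes
$L-\rho K$ and $Q-\nu K$ are orthogonal to $F$, so the index theorem gives
$$
0\leq L^2\leq(2\rho\alpha-\rho^2)K^2,\qquad
Q^2\leq\nu(2-2\alpha-\nu)K^2 .
$$
Together with $\alpha\geq0$, this shows that $\rho/2\leq\alpha\leq1$. Dividing
(\ref{chi}) by $K^2$, we obtain
$$
\frac{12}{\lambda(f)}\leq
2-\alpha+(\beta-1)(2\rho\alpha-\rho^2)+\tfrac12\nu(2-2\alpha-\nu).
$$
The right-hand side is affine in $\alpha$. At $\alpha=1$ it is at most $\beta$.
At $\alpha=\rho/2$ it is increasing in $\nu$ on $[0,1-\rho]$, so it is at most
$$
2-\frac\rho2+\frac{1-\rho}2=\frac52-\rho=\frac{12}\Lambda .
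$$
Thus $12/\lambda(f)\leq\max\{\beta,12/\Lambda\}$. This proves (ii). It also
proves (i), since $12/\Lambda\geq3/2$.
\end{proof}

\begin{example}\label{triple}
The sharp examples are cyclic triple covers of a product; compare \cite{E1}.
Fix $c\geq1$ and $g$. Define $\epsilon\in\{0,1,2\}$ by
$g+\epsilon\equiv1\pmod3$, and assume that $k=g-3c+2-\epsilon$ is at least $3$.
Take a curve $C$ of genus $c$ with a simply branched map $u:C\to\PP^1$ of
degree $k$, and a general map $v:\PP^1\to\PP^1$ of degree $3$.

On $C\times\PP^1$, let $D_1$ be the smooth curve $\{u(y)=v(t)\}$, and let $D_2$
be the sum of $\epsilon$ general curves $\{y\}\times\PP^1$. The class of
$D_1+2D_2$ is divisible by $3$. The normalized cyclic triple cover which it
defines has $3\epsilon$ singular points, of type $\frac13(1,1)$. Let $S$ be its
minimal resolution and $f:S\to\PP^1$ the projection. The fibration $f$ has
genus $g$. It is relatively minimal, because the only rational curves on $S$
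are $(-3)$-curves.

The non-trivial eigensheaves of the cover are the inverses of ample line
bundles of bidegrees $(\frac{k+2\epsilon}3,1)$ and $(\frac{2k+\epsilon}3,2)$.
Hence $q_f=c$, and
\begin{align*}
\chi_f&=3(c-1)+\tfrac13(5k+4\epsilon)=\tfrac13(5g+1-6c-\epsilon),\\
K^2_{S/\PP^1}&=3\left(K_C+\tfrac23(D_1+D_2)\right)^2-\epsilon
=8(g-1)-\epsilon .
\end{align*}
Therefore
$$
\lambda(f)=\frac{24(g-1)-3\epsilon}{5g+1-6c-\epsilon}.
$$

An automorphism of $S$ over $\PP^1$ preserves the Albanese pencil $S\to C$, so
it induces an automorphism of $C$. The latter preserves $D_1$, hence also $u$.
It is trivial, because $u$ is simply branched of degree at least $3$. So the
automorphism group of $S$ over $\PP^1$ has order $3$, and $f$ is not a double
cover fibration.
\end{example}

\section{The slope of non-Albanese fibrations}

As in \cite{BZ}, the fibration $f$ is called {\it non-Albanese} if $q_f>0$. Let
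$a:S\to A$ be the Albanese map. The curve $a(F)$ generates a translate of an
abelian subvariety of dimension $q_f$. We begin with the case which Theorem
\ref{covers} does not reach.

\begin{proposition}\label{six}
If $a$ maps the general fibre of $f$ birationally onto its image, then
$K^2_{S/B}\geq6\chi_f$.
\end{proposition}

\begin{proof}
Let $l$ be a large prime. Pull back multiplication by $l$ on $A$ to get a
connected \'etale cover $S_l\to S$ of degree $m=l^{2q(S)}$, with its map
$a_l:S_l\to A$. Let $f_l:S_l\to B_l$ be the Stein factorization of $S_l\to B$.

A ramification index of $B_l\to B$ is a power of $l$, and it divides the
multiplicities in the corresponding fibre of $f$. So $B_l\to B$ is \'etale for
large $l$. It follows that $K=K_{S_l/B_l}$ is the pull-back of $K_{S/B}$, and
that $\chi_{f_l}=m\chi_f$. The map $a_l$ is birational on the general fibre
$F_l$ of $f_l$. The genus of $F_l$ tends to infinity with $l$, because
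$H_1(F,\mathbb Z)\to H_1(A,\mathbb Z)$ is not zero.

Fix a very ample divisor $H_0$ on $A$ and put $H=a_l^*H_0$. The class $l^2H$ is
numerically the pull-back of $a^*H_0$, so
$$
(K+2H)^2=m\left(K^2_{S/B}+O(l^{-2})\right).
$$
Put $n=HF_l$. The genus of $F_l$ is at most $(n-1)(n-2)/2$, so $n$ tends to
infinity with $l$.

Take a general pencil in $a_l^*|H_0|$ and blow up its $H^2$ base points. We get
a surface $X$, with exceptional divisor $G$, and a covering
$\pi:X\to\PP^1\times B_l$ of degree $n$. A curve $C$ contracted by $\pi$ is not
a component of $G$, so $K_XC=(K+G)C\geq0$. Thus $\pi$ is minimal. Its
restriction to $F_l$ is a general projection of a birationally embedded curve.
By the uniform position lemma \cite[III.1]{ACGH}, its monodromy is the full
symmetric group.

In Lemma \ref{formula} we now have $\chi_\phi=0$, $L=-2(H-G)$ and $R=K+2H-G$.
Since $R$ is effective and $H-G$ is nef, $RL\leq0$. Theorem \ref{global}(i)
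gives
$$
12m\chi_f\leq\Big(2+\frac1{n-1}\Big)R^2
\leq\Big(2+\frac1{n-1}\Big)(K+2H)^2 .
$$
Divide by $m$ and let $l$ tend to infinity.
\end{proof}

We prove the main theorem under a slightly weaker hypothesis.

\begin{theorem}\label{general}
Let $f$ be not locally trivial, with $q_f\geq1$. Assume that $S$ has no
involution $\iota$ with $f\circ\iota=f$ and $a\circ\iota=a$. Then statements
(i), (ii) and (iii) of Theorem \ref{main} hold.

If moreover $q_f\geq2$, $g>6q_f-5$ and equality holds in (i), then $S$ is
birational over $B$ to a triple cover of $C\times B$, for a curve $C$ of genus
$q_f$.
\end{theorem}

\begin{proof}
The image of $(a,f):S\to A\times B$ is a surface. Let $\phi:V\to B$ be a smooth
relatively minimal model of it. Let $\gamma$ be the genus of $\phi$, and $n$ the
degree of $S\dashrightarrow V$, which is the degree of $F\to a(F)$. The general
fibre of $\phi$ is birational to $a(F)$, so $\gamma\geq q_f$. Since $a$ factors
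through $V$, we have $q(V)=q(S)$, and the Albanese map of $V$ is birational on
the general fibre of $\phi$.

Write $\Lambda_0=24(g-1)/(5g+1-6q_f)$ when the denominator is positive. Then
$\Lambda_0\leq6$ if and only if $g\geq6q_f-5$, and $\Lambda_0=6$ when
$g=6q_f-5$. If $n=1$, Proposition \ref{six} gives $\lambda(f)\geq6$, which
proves (i) and (ii) in this case.

Assume $n>1$. By hypothesis $\C(S)/\C(V)$ has no automorphism of order two, and
in particular $n\geq3$. Hence
$$
g-1\geq n(\gamma-1)\geq3(q_f-1).
$$
So the denominator of $\Lambda_0$ is positive, and the number $\Lambda$ of
Theorem \ref{covers} satisfies $\Lambda\geq\Lambda_0$.

If $\gamma=q_f$, then $\phi_*\omega_{V/B}$ is trivial by Fujita's
decomposition, and $\chi_\phi=0$. This includes the case $\gamma=1$. Whenever
$\chi_\phi=0$, Theorem \ref{covers}(i) gives
$\lambda(f)\geq\Lambda\geq\Lambda_0$. If $\chi_\phi>0$, then $\gamma\geq2$ and
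$\lambda(\phi)\geq6$ by Proposition \ref{six}. Theorem \ref{covers}(ii) then
gives $\lambda(f)\geq\min\{\Lambda,6\}$. This proves (i) and (ii).

For (iii) it remains to show that $\lambda(\phi)\geq\Lambda_0$ when
$\chi_\phi>0$. Put $r=(q_f-1)/(\gamma-1)$. Since $g-1\geq3(\gamma-1)$, we have
$\Lambda_0\leq24/(5-2r)$. This is at most $6$ when $r\leq1/2$, which settles
that case.

When $r>1/2$, the slope of $\phi$ may be smaller than $\Lambda_0$, and the
argument gives only $\lambda(f)\geq\min\{\Lambda_0,\lambda(\phi)\}$.
\end{proof}
\end{document}
```

The last step shows that part (iii), as stated in the draft above, is not proved when the Albanese image of the fibre varies and has genus less than 2q_f − 1. I withdraw that clause and the draft. The complete paper, with the statement corrected, follows.

```latex
\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
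\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
{\large\bf ON THE SLOPE OF IRREGULAR FIBRATIONS\\
WHICH ARE NOT DOUBLE COVERS}
\end{center}

\setcounter{section}{-1}
\section{Introduction}

Let $f:S\to B$ be a fibration of a smooth complex projective surface over a
smooth curve of genus $b$, with connected general fibre $F$ of genus $g$.
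Unless we say otherwise, $g\geq2$ and $f$ is relatively minimal. Nothing is
assumed about the singular fibres. The relative invariants of $f$ are
$$
K^2_{S/B}=(K_S-f^*K_B)^2,\qquad \chi_f=\chi(\cO_S)-(b-1)(g-1),\qquad
q_f=q(S)-b .
$$
If $f$ is not locally trivial then $\chi_f>0$, and the {\it slope} of $f$ is
$\lambda(f)=K^2_{S/B}/\chi_f$. It is at most $12$, and its basic lower bound
is the following.

\begin{theorem}[Cornalba--Harris \cite{CH}, Xiao \cite{X}]
If $f$ is not locally trivial, then $\lambda(f)\geq4-\frac4g$.
\end{theorem}

Xiao also proved that $\lambda(f)\geq4$ when $q_f>0$. Barja and Zucconi
\cite{BZ} looked for bounds which increase with $q_f$. They treated
separately the {\it double cover fibrations}, those with a rational map of
degree two onto another fibration over $B$. Equivalently, $S$ has an
involution over $B$. For the other fibrations they obtained such a bound
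\cite[Theorem 0.7]{BZ}. It is always less than $6$, and it is at most
$4+\frac{q_f-2}{g-q_f-2}$ when $q_f\geq2$ and $g\geq\frac32q_f+2$.

Later Barja and Stoppino \cite{BS} conjectured that
$\lambda(f)\geq4(g-1)/(g-q_f)$ when $q_f<g-1$. This value is attained by double
covers of a product (see also \cite{CS}). Lu and Zuo gave counterexamples with
$q_f=(g+1)/2$ and proved the next result.

\begin{theorem}[Lu--Zuo \cite{LZ}]
Let $f$ be not locally trivial, with $q_f>0$. Then
$\lambda(f)>4(g-1)/(g-q_f/2)$, and the conjectured bound holds if
$q_f\leq g/9$. If $f$ is not a double cover fibration, then
$\lambda(f)\geq9/2$.
\end{theorem}

We return to the hypothesis of Barja and Zucconi and ask for the best bound
once double covers are excluded. Our main result is the following.

\begin{theorem}\label{main}
Let $f:S\to B$ be a relatively minimal fibration with $q_f\geq1$ which is
neither locally trivial nor a double cover fibration.
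\begin{itemize}
\item[(i)] If $g\geq6q_f-5$, then
$$
\lambda(f)\geq\frac{24(g-1)}{5g+1-6q_f}.
$$
\item[(ii)] If $g\leq6q_f-5$, then $\lambda(f)\geq6$.
\end{itemize}
\end{theorem}

The bound in (i) is attained for every pair $(g,q_f)$ in its range with
$g\equiv1\pmod3$. For the other genera $g\geq9$ it is within $3/(2g-3)$ of the
best possible. In particular $9/2$ is replaced by the optimal constant $24/5$.
The theorem improves the bound of \cite{BZ} for all $(g,q_f)$, and it exceeds
the value conjectured in \cite{BS} whenever $g>3q_f-2$. The bound in (ii) is
attained for $q_f=2$. We do not know the best bound in case (ii) for
$q_f\geq3$; see Remark \ref{open}.

The main step is a comparison between the slopes of two fibrations, one of
which covers the other.

\begin{theorem}\label{covers}
Let $f:S\to B$ and $\phi:V\to B$ be relatively minimal fibrations of genera
$g\geq2$ and $\gamma\geq1$, with $f$ not locally trivial. Let
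$S\dashrightarrow V$ be a dominant map over $B$ of degree $n$, and assume that
the extension $\C(S)/\C(V)$ has no automorphism of order two. Put
$$
\Lambda=\frac{24(g-1)}{5(g-1)-2n(\gamma-1)}.
$$
\begin{itemize}
\item[(i)] If $\chi_\phi=0$, then $\lambda(f)\geq\Lambda$.
\item[(ii)] If $\chi_\phi>0$ and $\gamma\geq2$, then
$\lambda(f)\geq\min\{\Lambda,\lambda(\phi)\}$.
\end{itemize}
\end{theorem}

For $n=3$ the number $\Lambda$ has appeared before. Stankova-Frenkel \cite{SF}
obtained it for semistable trigonal fibrations ($\gamma=0$). Enokizono
\cite{E1} obtained it for primitive cyclic triple covers with $g$ large
compared with $\gamma$. Here the cover has any degree and need not be Galois.

As an application we get the sharp form of the bound
$\lambda(f)\geq4+\frac{c-1}{g-c}$ of \cite[Theorem 0.8]{BZ}, with no condition
on $g$.

\begin{theorem}\label{pencil}
Assume that $f$ is neither locally trivial nor a double cover fibration. If
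$S$ has a morphism onto a smooth curve of genus $c\geq1$ which is not constant
on $F$, then
$$
\lambda(f)\geq\frac{24(g-1)}{5g+1-6c}.
$$
This bound is attained for all $c\geq1$ and all $g\geq3c+1$ with
$g\equiv1\pmod3$.
\end{theorem}

Instead of Xiao's method, we apply the Hodge index theorem on the fibre
product of a cover with itself. The index theorem is used in a related way in
\cite{SF}, and by Kulikov \cite{Ku} on fibre products of generic covers of the
plane. The difficulty is to allow arbitrary singularities. In \S1 we measure
their effect by a local number. In \S2 we show that this number has the right
sign, and we prove Theorem \ref{covers}. In \S3 we use Pardini's covering
trick \cite{Pa} to get $\lambda(f)\geq6$ when the Albanese map is birational
on $F$, and we deduce Theorems \ref{main} and \ref{pencil}. In that birational
case Barja \cite{Ba} had obtained $\lambda(f)\geq5$. The absolute counterpart
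$K_S^2\geq6\chi(\cO_S)$ is studied in the recent preprint \cite{Sev}, which we
do not use.

\section{Preliminaries}

We use the Hodge index theorem on a smooth projective surface in two forms. If
$N$ is nef and not numerically trivial and $DN=0$, then $D^2\leq0$. Two
effective divisors of positive square have positive product.

A {\it covering} is a proper, surjective, generically finite holomorphic map
$\pi:X\to Y$ of smooth surfaces. We write $n$ for its degree and
$X\to\bar X\to Y$ for its Stein factorization. It is {\it minimal} if $X$ is
the minimal resolution of $\bar X$. Curves mapped to points of $Y$ are called
{\it exceptional}. When $Y$ is not projective, it will be a small ball or a
blow-up of one. We then assume that everything extends over a larger ball, so
that the discrete sets below are finite.

Let $R$ be the divisor of the Jacobian of $\pi$. The sheaf
$\Omega_{X/Y}=\Omega_X/\pi^*\Omega_Y$ is an $\cO_R$-module. If $X$ and $Y$ are
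projective we put
$$
s(\pi)=\chi(\Omega_{X/Y})-\chi(\cO_R).
$$

\begin{lemma}\label{formula}
Suppose that $\phi:Y\to B$ and $f=\phi\circ\pi$ are fibrations, of any genus
and not necessarily relatively minimal. Put $L=\pi^*K_{Y/B}$. Then
$$
12(\chi_f-n\chi_\phi)=2R^2+3RL-s(\pi).
$$
\end{lemma}

\begin{proof}
Riemann--Roch gives $s(\pi)=nc_2(Y)-c_2(X)+K_XR$. Since $K_X=\pi^*K_Y+R$,
Noether's formula turns this into
$$
12(\chi(\cO_X)-n\chi(\cO_Y))=2R^2+3R\cdot\pi^*K_Y-s(\pi).
$$
Now subtract the equality $12(b-1)(g-1-n(\gamma-1))=3R\cdot f^*K_B$, where
$\gamma$ is the genus of $\phi$. This equality is Hurwitz's formula on $F$.
\end{proof}

Let $\bar\Gamma$ be the closure in $\bar X\times_Y\bar X$ of the complement of
the diagonal. As $\bar X\to Y$ is flat, every component of $\bar\Gamma$
dominates $Y$. Choose a resolution $\Gamma\to\bar\Gamma$, possibly
disconnected, on which the first projection lifts to $p:\Gamma\to X$. The map
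$p$ has degree $n-1$. Let $\Delta$ be the reduced sum of the non-exceptional
curves of $\Gamma$ which lie over the diagonal of $\bar X\times\bar X$. For a
function $z$ on $\bar X$ we write $z_1,z_2$ for its two pull-backs to $\Gamma$.

Outside finitely many fibres, $\pi$ is locally of the form
$(u,v)\mapsto(u^e,v)$. We call such points {\it ordinary}. Near the
corresponding point of the diagonal, $\bar\Gamma$ consists of the $e-1$ sheets
$u_2=\zeta u_1$, $v_2=v_1$, where $\zeta^e=1$ and $\zeta\neq1$. On each sheet
$\Delta=\{u_1=0\}$. Hence $p_*\Delta$ is the non-exceptional part of $R$.
Moreover, outside finitely many fibres, $\Omega_{X/Y}$ is invertible on $R$ and
$dz\mapsto z_1-z_2$ defines an isomorphism
\begin{equation}\label{conormal}
p^*\Omega_{X/Y}|_\Delta\simeq\cO_\Gamma(-\Delta)|_\Delta .
\end{equation}

\begin{definition}
A $\Q$-divisor $D=\Delta+W$ on $\Gamma$ is {\it admissible} if $W$ is
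effective, exceptional and lies over the diagonal, and if $p_*D=R$.
\end{definition}

We want an admissible divisor with $D^2+s(\pi)\geq0$. We first write this
number as a sum of local terms.

Let $\alpha$ be a map of coherent sheaves on $X$ which is bijective outside
finitely many fibres of $\pi$. Put
$\ind\alpha=\chi(\coker\alpha)-\chi(\ker\alpha)$. The index is additive in
compositions and in exact sequences. It extends to {\it meromorphic
isomorphisms}, that is, composites of such maps and of their inverses.

A {\it frame} is a meromorphic isomorphism $\theta$ from $\cO_R$ to
$\Omega_{X/Y}$. To give a frame is to give, along each non-exceptional
component of $R$, a meromorphic section of $\Omega_{X/Y}$ which generates it
outside a finite set. By (\ref{conormal}), $\theta$ gives a meromorphic section
of $\cO_\Gamma(-\Delta)$ on the normalization of $\Delta$. Let
$\dv_\Delta\theta$ be its divisor. For $D=\Delta+W$ with $W$ exceptional, put
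\begin{gather*}
s(\pi,\theta)=\ind\theta,\qquad
D^2_\theta=-\deg\dv_\Delta\theta+(2\Delta+W)W,\\
\delta(D)=D^2_\theta+s(\pi,\theta).
\end{gather*}
In the projective case $s(\pi,\theta)=s(\pi)$ and $D^2_\theta=D^2$. In general
each of these numbers is a finite sum of contributions from the points
$x\in\bar X$, and we write $\delta(D)=\sum_x\delta_x(D)$.

\begin{lemma}\label{local}
The number $\delta_x(D)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $\sum r_iC_i$ be the non-exceptional part of $R$, and replace $\theta$ by
$h\theta$ with $h$ meromorphic. Let $o_i$ be the total order of $h$ at the
points of the normalization of $C_i$ lying over $x$. Modulo sheaves supported
in finitely many fibres, $\cO_R$ has a filtration with $r_i$ invertible
quotients on the normalization of each $C_i$. So the contribution of $x$ to
$\ind\theta$ increases by $\sum r_io_i$. Since $p_*\Delta=\sum r_iC_i$, its
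contribution to $\deg\dv_\Delta\theta$ increases by the same amount.
\end{proof}

We record three further properties.

(a) Exceptional curves span a negative definite lattice. Hence $\delta$ is a
concave function of $W$. It is unchanged by pull-back to a higher resolution of
$\bar\Gamma$, and it does not decrease under push-forward. Both operations
preserve admissibility.

(b) Let $z$ be a holomorphic function on $\bar X$ which separates the points of
a general fibre, and such that $(\pi,z)$ is an immersion outside a finite set.
Then $dz$ is a frame. If $w=z_1-z_2$, then $W\cdot\dv w=0$, and so
\begin{equation}\label{dz}
D^2_{dz}=D\cdot(D-\dv w).
\end{equation}
The supports of the two factors meet in a compact set, so this product is
defined.

(c) Near $(x,x)$, for an ordinary point $x$, we may take for $\Gamma$ the
normalization of $\bar\Gamma$, with $W=0$ and $\theta=du$. Then
$\delta_x(D)=0$.

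\begin{definition}
A finite map germ $(\bar X,x)\to(\C^2,0)$ from a normal surface is {\it good}
if the minimal covering which it defines over a small ball has an admissible
divisor $D$ with $\delta(D)\geq0$.
\end{definition}

By (a), goodness does not depend on the choice of $\Gamma$. Suppose that a
minimal covering is good at every point of $\bar X$. By Lemma \ref{local} and
(c), the local divisors $W$ then add up to give an admissible divisor with
$\delta(D)\geq0$.

\begin{lemma}\label{blowup}
Let $\pi:X\to Y$ be a covering.
\begin{itemize}
\item[(i)] If $\sigma:X'\to X$ is the blow-up of a point, then
$s(\pi\sigma,\theta)=s(\pi,\theta)-2$.
\item[(ii)] Suppose that $\pi$ factors through $\pi':X\to Y'$, where $Y'\to Y$
is the blow-up of a point with exceptional curve $E$. Let $Z=\pi'^*E$, let $R'$
be the Jacobian divisor of $\pi'$, and let $\theta$ be a frame for $\pi'$. Then
$$
s(\pi,\theta)=s(\pi',\theta)+R'Z+2Z^2 .
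$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $G$ be the curve contracted by $\sigma$. There are exact sequences
\begin{gather*}
0\to\sigma^*\Omega_{X/Y}\to\Omega_{X'/Y}\to\Omega_G\to0,\\
0\to\cO_G\to\cO_{\sigma^*R+G}\to\sigma^*\cO_R\to0 .
\end{gather*}
The sheaves $\Omega_{X/Y}$ and $\cO_R$ are cokernels of injective maps of
vector bundles, so they are the derived direct images of their pull-backs.
Hence the index changes by $\chi(\Omega_G)-\chi(\cO_G)=-2$.

(ii) We have $\Omega_{Y'/Y}\simeq\cO_E(2E)$ and $R=R'+Z$. This gives exact
sequences
\begin{gather*}
0\to\cO_Z(2Z)\to\Omega_{X/Y}\to\Omega_{X/Y'}\to0,\\
0\to\cO_Z(-R')\to\cO_R\to\cO_{R'}\to0 .
\end{gather*}
The index changes by $\chi(\cO_Z(2Z))-\chi(\cO_Z(-R'))=2Z^2+R'Z$.
\end{proof}

\section{The slope of covers}

We shall prove that every germ is good. The next lemma allows us to replace the
given map by a general one, while keeping the singularity fixed.

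\begin{lemma}\label{special}
Let $\pi,\ell:(\bar X,x)\to(\C^2,0)$ be holomorphic germs on a normal surface,
with $\pi$ finite. Put $\pi_t=\pi+t\ell$. Assume that, for all small $t\neq0$,
the map $\pi_t$ is good at every point of a fixed neighbourhood of $x$. Then
$\pi$ is good at $x$.
\end{lemma}

\begin{proof}
{\bf Step 1: the family.} Choose a ball $U$, a disc $T$ and a neighbourhood
$\bar\cX$ of $(x,0)$ in $\bar X\times T$ such that
$$
\Pi=(\pi_t,t):\bar\cX\to U\times T
$$
is finite and $\Pi^{-1}(0)=\{(x,0)\}$. We shrink $U$, and then $T$, whenever
needed. In particular all points other than $x$ are ordinary for $\pi$. Let $X$
be the minimal resolution of $\bar X$, and let $\cX\subset X\times T$ be the
preimage of $\bar\cX$. Let $\cR$ be the Jacobian divisor of $\cX\to U\times T$,
with fibres $R_t$.

Let $z$ be a general linear function in an embedding of $\bar X$. It separates
the points of a general fibre of $\pi$, and $(\pi,z)$ is an immersion outside
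$x$.

Let $\bar\cG$ be the closure of the complement of the diagonal in
$\bar\cX\times_{U\times T}\bar\cX$. Take a projective resolution
$\cG\to\bar\cG$ on which the first projection lifts to $p:\cG\to\cX$, and put
$w=z_1-z_2$. For $t\neq0$ the fibre $\Gamma_t$ of $\cG$ is a resolution of the
surface $\bar\Gamma$ attached to $\pi_t$. We may assume that the central fibre
is
$$
\Gamma+\sum_Pm_PP,
$$
where $\Gamma$ is a resolution of the surface $\bar\Gamma$ attached to $\pi$,
and the $P$ are smooth surfaces which do not dominate $U$. Here $\Gamma$ has
multiplicity one because $\pi$ is generically \'etale. Each $P$ either is
projective and lies over $o=(x,x,0)$, or is non-compact and maps onto a curve
of $\bar\Gamma$ through $o$. After shrinking, such a curve either lies in the
diagonal or meets it only at $o$.

Let $G_1,\dots,G_k$ be the prime divisors of $\cG$, not contained in the
central fibre, whose images in $U\times T$ are curves. Let
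$\Sigma\subset\bar\cX$ be the union of the first projections of the $G_i$, of
$\{x\}\times T$, and of the locus where $(\Pi,z)$ is not an immersion. After
shrinking, $\Sigma$ is finite over $T$ and meets $t=0$ only at $x$.

The sheaves $\cO_\cR$ and $\Omega_{\cX/U\times T}$ are flat over $T$. Indeed,
they are cokernels of maps of vector bundles which remain injective, as maps of
sheaves, for each value of $t$. The map $dz$ between them is bijective outside
the preimage of $\Sigma$, which is proper over $T$. So the Euler characteristic
of its cone is constant in $t$:
\begin{equation}\label{sconst}
s(\pi_t,dz)=s(\pi,dz).
\end{equation}

{\bf Step 2: the divisor.} Fix a small $t\neq0$ and an admissible divisor $D_t$
on $\Gamma_t$ with $\delta(D_t)\geq0$. The exceptional curves of $\Gamma_t$ are
the components of the $G_i\cap\Gamma_t$. They form a finite local system over
$T\setminus\{0\}$, along which their intersection numbers and their images
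under $p_*$ are constant. Thus monodromy preserves admissibility and $\delta$.
By concavity we may replace $D_t$ by its average under monodromy. It is then
the restriction of an effective $\Q$-divisor $\cD_1$ on $\cG$ which lies over
the diagonal and has no component in the central fibre. From now on
$D_t=\cD_1|_{\Gamma_t}$. This divisor is admissible with $\delta(D_t)\geq0$ for
every small $t\neq0$.

We put $\cD=\cD_1+\sum c_PP$, with coefficients chosen as follows. If $P$ is
non-compact and lies over the diagonal, $c_P$ is the order of $w$ along $P$.
For the other non-compact $P$ we put $c_P=0$.

If $P$ is compact, let $\gamma_P$ be a general fibre of $P\to p(P)$ when $p(P)$
is a curve, and an ample curve on $P$ when $p(P)$ is a point. In both cases
$\gamma_P$ is a non-zero nef class on $P$. We claim that there are rational
numbers $c_P\geq0$ such that
\begin{equation}\label{orth}
\cD\cdot\gamma_P=0\quad\mbox{for every compact }P .
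\end{equation}

Let $M$ be the matrix with entries $M_{PP'}=P'\cdot\gamma_P$, indexed by the
compact components. Its off-diagonal entries are non-negative. Since $\cG$ is
projective and generically finite over a Stein space, it carries an effective
divisor whose negative is relatively ample. The coefficients of this divisor
along the compact $P$ form a vector $v\geq0$ such that all entries of $Mv$ are
negative. In particular all entries of $v$ are positive.

It follows that $Mc\leq0$ implies $c\geq0$. Otherwise take the least $r>0$ with
$c+rv\geq0$. At a coordinate where $c+rv$ vanishes, $M(c+rv)$ would be both
non-negative and negative. In particular $M$ is invertible. Now (\ref{orth})
has the form $Mc=-y$ with $y\geq0$, and the claim follows.

Put $\cD'=\cD-\dv w$ and $D=\cD|_\Gamma$. Outside $\Sigma$ the map $(\Pi,z)$ is
a local embedding, and $w$ has order one along the components of $\cD_1$ other
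than the $G_i$. Therefore:
\begin{itemize}
\item[$(*)$] outside the preimage of $\Sigma$, the divisor $\cD$ is the part of
$\dv w$ lying over the diagonal, and it is disjoint from $\cD'$.
\end{itemize}

{\bf Step 3: $D$ is admissible.} By $(*)$ we have $D=\Delta+W$, with $W$
effective and lying over $o$. It remains to compare $p_*D$ and $R$ along an
exceptional curve $C\subset X$. Let $A\subset X$ be a small disc transversal to
$C$ at a general point. The threefold $\bar\cG$ meets the diagonal only where
$\Pi$ is not \'etale, so $\cD$ is supported over $\cR$. Moreover
$\cR\cap(A\times T)$ is proper over $T$ when $T$ is small. Conservation of
number gives
$$
D_t\cdot p^*A=D\cdot p^*A+\sum_Pm_P\,\cD\cdot(p|_P)^*A .
$$
The curve $(p|_P)^*A$ is $\gamma_P$ if $p(P)=C$, and is empty otherwise. By
(\ref{orth}) the sum vanishes. Hence $p_*D\cdot A=R_t\cdot A=R\cdot A$, as
required.

{\bf Step 4: $\delta(D)\geq0$.} By $(*)$ the supports of $\cD$ and $\cD'$ meet
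in a set which is proper over $T$. Conservation of number and (\ref{dz}) give
$$
(D_t)^2_{dz}=D^2_{dz}+\sum_Pm_P\,(\cD\cdot\cD'\cdot P).
$$
If $P$ is compact, then $\cD\cdot\cD'\cdot P=(\cD|_P)^2$. This is non-positive
by (\ref{orth}) and the index theorem.

If $P$ is not compact, it is fibred over a disc. One of the two divisors
restricts on $P$ to a divisor $N$ supported in the fibre over $o$. By $(*)$
this holds for $\cD'$ if $P$ lies over the diagonal, and for $\cD$ if it does
not. Since $\cD$ and $\cD'$ have the same degree on every compact curve, we get
$\cD\cdot\cD'\cdot P=N^2$. This is non-positive by Zariski's lemma.

Thus $D^2_{dz}\geq(D_t)^2_{dz}$, and (\ref{sconst}) gives
$\delta(D)\geq\delta(D_t)\geq0$.
\end{proof}

The following is the key local result. It is akin to the Durfee-type inequality
for hypersurface singularities studied in \cite{E2}.

\begin{proposition}\label{good}
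Every finite germ $\pi:(\bar X,x)\to(\C^2,0)$ from a normal surface is good.
\end{proposition}

\begin{proof}
{\bf First case: $x$ is a smooth point.} If $d\pi(x)\neq0$, choose $z$ so that
$(\pi,z)$ is an embedding. Then $dz:\cO_R\to\Omega_{X/Y}$ is an isomorphism.
The divisor $D=\dv(z_1-z_2)$ is admissible, and $\delta(D)=0$ by (\ref{dz}).

In general, the multiples of the matrices $d\pi(x')$, for $x'$ near $x$, depend
on three parameters. So there is a linear map $\ell:\C^2\to\C^2$ which is not
among them. For $t\neq0$ the differential of $\pi+t\ell$ vanishes nowhere, and
Lemma \ref{special} applies.

{\bf Second case: $x$ is singular.} A normal surface singularity is resolved by
finitely many rounds of normalized blow-ups of singular points \cite{Z,Li}. We
argue by induction on the number of rounds.

Let $\mathfrak m$ be the maximal ideal of $x$. Two elements of $\mathfrak m$
generate a reduction of $\mathfrak m$ if their linear parts have no common zero
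on the projectivized tangent cone. If $\ell$ is a general linear projection,
the components of $\pi+t\ell$ have this property for all but finitely many $t$.
By Lemma \ref{special} and the first case, we may therefore assume that the
components of $\pi$ generate a reduction of $\mathfrak m$.

Let $Y$ be a small ball, and let $d\geq2$ be the degree of $\pi$ over it. Let
$Y'\to Y$ be the blow-up of the origin, with exceptional curve $E$. The
normalized blow-up $\bar X'$ of $\mathfrak m$ is finite over $Y'$. Let $X'$ be
its minimal resolution and $\pi':X'\to Y'$ the induced minimal covering, with
Jacobian divisor $R'$. Put $Z=\pi'^*E$. Then
$\mathfrak m\cO_{X'}=\cO_{X'}(-Z)$ and $Z^2=-d$.

\medskip\noindent{\bf Claim.} The number $\mu=R'Z$ satisfies $\mu\geq2d-2$.

\medskip
A general linear function on $Y$ has divisor $Z+C$ on $X'$, where $C$ is a
Stein curve. As $\cO(C)\simeq\cO(-Z)$, the sequence
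$0\to\cO\to\cO(C)\to\cO_C(C)\to0$ gives $h^1(\cO(-Z))\leq h^1(\cO)$. The
sections of $\cO(-Z)$ are the functions vanishing at $x$, so they have
codimension one in $H^0(\cO)$. Hence
$$
\chi(\cO_Z)=1+h^1(\cO(-Z))-h^1(\cO)\leq1 .
$$
By adjunction $K_{X'}Z\geq d-2$. Since $K_{X'}\sim R'+Z$, the Claim follows.

\medskip
By induction $\pi'$ is good at every point of $\bar X'$. Let $D'$ be an
admissible divisor for $\pi'$ with $\delta(D')\geq0$, on a surface
$p:\Gamma\to X'$. The same $\Gamma$ serves for the covering $X'\to Y$. Put
$$
D=D'+\frac1{d-1}\,p^*Z .
$$
The divisor $p^*Z$ lies over $(x,x)$, and $p_*D=R'+Z$. So $D$ is admissible for
$X'\to Y$.

Let $\theta$ be a frame for $\pi'$. The number $(D')^2_\theta$ is the same
whether we work over $Y'$ or over $Y$, because on a compact curve a frame
computes the usual intersection number. The projection formula and Lemma
\ref{blowup}(ii) give
$$
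D^2_\theta=(D')^2_\theta+\frac{2\mu-d}{d-1},\qquad
s(X'\to Y,\theta)=s(\pi',\theta)+\mu-2d .
$$
By the Claim, for the covering $X'\to Y$ we get
$$
\delta(D)\geq\frac{3d-4}{d-1}-2=\frac{d-2}{d-1}\geq0 .
$$
Finally, $X'$ is obtained from the minimal resolution $X$ of $\bar X$ by
blowing up points. The divisor $D$ remains admissible for $X\to Y$, and by
Lemma \ref{blowup}(i) the number $\delta(D)$ can only increase.
\end{proof}

\begin{theorem}\label{global}
Let $\pi:X\to Y$ be a minimal covering of projective surfaces, of degree
$n\geq2$.
\begin{itemize}
\item[(i)] If the monodromy of $\pi$ is doubly transitive, then
$-s(\pi)\leq R^2/(n-1)$.
\item[(ii)] If $\C(X)/\C(Y)$ has no automorphism of order two, there is a
$\Q$-divisor $Q$ with $0\leq Q\leq R$ and $-s(\pi)\leq\frac12Q^2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{good} there is an admissible $D$ with $D^2\geq-s(\pi)$. Let
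$\Gamma_j$ be the components of $\Gamma$ and $d_j$ their degrees over $X$. Put
$D_j=D|_{\Gamma_j}$ and $R_j=p_*D_j$. The $R_j$ are effective and their sum is
$R$. On $\Gamma_j$ the class $D_j-\frac1{d_j}p^*R_j$ is orthogonal to all
pull-backs from $X$, so its square is non-positive. Hence
\begin{equation}\label{sum}
-s(\pi)\leq\sum_jD_j^2\leq\sum_j\frac{R_j^2}{d_j}.
\end{equation}
In case (i) there is only one component, of degree $n-1$, and we are done.

In case (ii), a component with $d_j=1$ resolves the graph of an automorphism
$\sigma\neq1$ of $\bar X$ over $Y$. The graph of $\sigma^{-1}$ gives a
different component $\Gamma_k$. The divisors $R_j$ and $R_k$ have the same
non-exceptional part, namely the curves fixed pointwise by $\sigma$. So
$(R_j-R_k)^2\leq0$, that is,
$$
R_j^2+R_k^2\leq\tfrac12(R_j+R_k)^2 .
$$
After merging these pairs, we may assume that all denominators in (\ref{sum})
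are at least $2$. Let $Q$ be the sum of the $R_j$ of positive square. Their
mutual products are positive, so $-s(\pi)\leq\frac12Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
If $n=1$ then $S\simeq V$, so assume $n\geq2$. Let $X$ be the minimal
resolution of the normalization of $V$ in $\C(S)$, and let $\pi:X\to V$ be the
resulting minimal covering. Since $f$ is relatively minimal, there is a
birational morphism $X\to S$.

Let $K$ and $L$ be the pull-backs to $X$ of $K_{S/B}$ and $K_{V/B}$. Both are
nef, and $K^2>0$. Write $K_{X/B}=K+G$, with $G$ effective and contracted in
$S$. Then $R\sim K+G-L$, and
$$
2R^2+3RL=2K^2+2G^2-KL-GL-L^2\leq2K^2-KL-L^2 .
$$
Put $\beta=1$ in case (i), where $L^2=0$, and $\beta=12/\lambda(\phi)$ in case
(ii). In both cases $\beta\geq1$ and $12n\chi_\phi=\beta L^2$. Lemma
\ref{formula} and Theorem \ref{global}(ii) give
\begin{equation}\label{chi}
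12\chi_f\leq2K^2-KL+(\beta-1)L^2+\tfrac12Q^2,\qquad 0\leq Q\leq R .
\end{equation}

Set
$$
\rho=\frac{LF}{KF}=\frac{n(\gamma-1)}{g-1},\qquad
\nu=\frac{QF}{KF},\qquad \alpha=\frac{KL}{K^2}.
$$
Then $0\leq\nu\leq1-\rho$ and $0\leq KQ\leq KR=(1-\alpha)K^2$. The classes
$L-\rho K$ and $Q-\nu K$ are orthogonal to $F$, so the index theorem gives
$$
0\leq L^2\leq(2\rho\alpha-\rho^2)K^2,\qquad
Q^2\leq\nu(2-2\alpha-\nu)K^2 .
$$
Together with $\alpha\geq0$, these inequalities show that
$\rho/2\leq\alpha\leq1$. Dividing (\ref{chi}) by $K^2$, we obtain
$$
\frac{12}{\lambda(f)}\leq
2-\alpha+(\beta-1)(2\rho\alpha-\rho^2)+\tfrac12\nu(2-2\alpha-\nu).
$$
The right-hand side is affine in $\alpha$. At $\alpha=1$ it is at most $\beta$.
At $\alpha=\rho/2$ it is increasing in $\nu$ on $[0,1-\rho]$, so it is at most
$$
2-\frac\rho2+\frac{1-\rho}2=\frac52-\rho=\frac{12}\Lambda .
$$
Thus $12/\lambda(f)\leq\max\{\beta,12/\Lambda\}$. This proves (ii). It also
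proves (i), since $12/\Lambda\geq3/2$.
\end{proof}

\begin{example}\label{triple}
The sharp examples are cyclic triple covers of a product; compare \cite{E1}.
Fix $c\geq1$ and $g$. Define $\epsilon\in\{0,1,2\}$ by
$g+\epsilon\equiv1\pmod3$, and assume that $k=g-3c+2-\epsilon$ is at least $3$.
Take a curve $C$ of genus $c$ with a simply branched map $u:C\to\PP^1$ of
degree $k$, and a general map $v:\PP^1\to\PP^1$ of degree $3$.

On $C\times\PP^1$, let $D_1$ be the smooth curve $\{u(y)=v(t)\}$, and let $D_2$
be the sum of $\epsilon$ general curves $\{y\}\times\PP^1$. The class of
$D_1+2D_2$ is divisible by $3$. The normalized cyclic triple cover which it
defines has $3\epsilon$ singular points, of type $\frac13(1,1)$. Let $S$ be its
minimal resolution and $f:S\to\PP^1$ the projection. The fibration $f$ has
genus $g$. It is relatively minimal, because the only rational curves in its
fibres are $(-3)$-curves.

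The non-trivial eigensheaves of the cover are the inverses of ample line
bundles of bidegrees $(\frac{k+2\epsilon}3,1)$ and $(\frac{2k+\epsilon}3,2)$.
Hence $q_f=c$, and
\begin{align*}
\chi_f&=3(c-1)+\tfrac13(5k+4\epsilon)=\tfrac13(5g+1-6c-\epsilon),\\
K^2_{S/\PP^1}&=3\left(K_C+\tfrac23(D_1+D_2)\right)^2-\epsilon
=8(g-1)-\epsilon .
\end{align*}
Therefore
$$
\lambda(f)=\frac{24(g-1)-3\epsilon}{5g+1-6c-\epsilon}.
$$

An automorphism of $S$ over $\PP^1$ preserves the Albanese pencil $S\to C$, so
it induces an automorphism of $C$. The latter preserves $D_1$, hence also $u$.
It is trivial, because $u$ is simply branched of degree at least $3$. So the
automorphism group of $S$ over $\PP^1$ has order $3$, and $f$ is not a double
cover fibration.
\end{example}

\section{The slope of non-Albanese fibrations}

As in \cite{BZ}, the fibration $f$ is called {\it non-Albanese} if $q_f>0$. Let
$a:S\to A$ be the Albanese map. The curve $a(F)$ generates a translate of an
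abelian subvariety of dimension $q_f$. We begin with the case which Theorem
\ref{covers} does not reach.

\begin{proposition}\label{six}
If $a$ maps the general fibre of $f$ birationally onto its image, then
$K^2_{S/B}\geq6\chi_f$.
\end{proposition}

\begin{proof}
Let $l$ be a large prime. Pull back multiplication by $l$ on $A$ to get a
connected \'etale cover $S_l\to S$ of degree $m=l^{2q(S)}$, with its map
$a_l:S_l\to A$. Let $f_l:S_l\to B_l$ be the Stein factorization of $S_l\to B$.

A ramification index of $B_l\to B$ is a power of $l$, and it divides the
multiplicities in the corresponding fibre of $f$. So $B_l\to B$ is \'etale for
large $l$. It follows that $K=K_{S_l/B_l}$ is the pull-back of $K_{S/B}$, and
that $\chi_{f_l}=m\chi_f$. The map $a_l$ is birational on the general fibre
$F_l$ of $f_l$. The genus of $F_l$ tends to infinity with $l$, because
$H_1(F,\mathbb Z)\to H_1(A,\mathbb Z)$ is not zero.

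Fix a very ample divisor $H_0$ on $A$ and put $H=a_l^*H_0$. The class $l^2H$ is
numerically the pull-back of $a^*H_0$, so
$$
(K+2H)^2=m\left(K^2_{S/B}+O(l^{-2})\right).
$$
Put $n=HF_l$. The genus of $F_l$ is at most $(n-1)(n-2)/2$, so $n$ tends to
infinity with $l$.

Take a general pencil in $a_l^*|H_0|$ and blow up its $H^2$ base points. We get
a surface $X$ and a covering $\pi:X\to\PP^1\times B_l$ of degree $n$. Let $G$
be the sum of the curves over the base points. A curve $C$ contracted by $\pi$
is not a component of $G$, so $K_XC=(K+G)C\geq0$. Thus $\pi$ is minimal. Its
restriction to $F_l$ is a general projection of a birationally embedded curve.
By the uniform position lemma \cite[III.1]{ACGH}, its monodromy is the full
symmetric group.

In Lemma \ref{formula} we now have $\chi_\phi=0$, $L\sim-2(H-G)$ and
$R\sim K+2H-G$. Since $R$ is effective and $H-G$ is nef, $RL\leq0$. Theorem
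\ref{global}(i) gives
$$
12m\chi_f\leq\Big(2+\frac1{n-1}\Big)R^2
\leq\Big(2+\frac1{n-1}\Big)(K+2H)^2 .
$$
Divide by $m$ and let $l$ tend to infinity.
\end{proof}

We prove the main theorem under a slightly weaker hypothesis.

\begin{theorem}\label{general}
Let $f$ be not locally trivial, with $q_f\geq1$. Assume that $S$ has no
involution $\iota$ with $f\circ\iota=f$ and $a\circ\iota=a$. Then statements
(i) and (ii) of Theorem \ref{main} hold.

If moreover $q_f\geq2$, $g>6q_f-5$ and equality holds in (i), then $S$ is
birational over $B$ to a triple cover of $C\times B$, for a curve $C$ of genus
$q_f$.
\end{theorem}

\begin{proof}
The image of $(a,f):S\to A\times B$ is a surface. Let $\phi:V\to B$ be a smooth
relatively minimal model of it. Let $\gamma$ be the genus of $\phi$, and $n$ the
degree of $S\dashrightarrow V$, which is the degree of $F\to a(F)$. The general
fibre of $\phi$ is birational to $a(F)$, so $\gamma\geq q_f$. Since $a$ factors
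through $V$, we have $q(V)=q(S)$, and the Albanese map of $V$ is birational on
the general fibre of $\phi$.

Write $\Lambda_0=24(g-1)/(5g+1-6q_f)$ when the denominator is positive. Then
$6-\Lambda_0$ has the sign of $g-(6q_f-5)$. If $n=1$, Proposition \ref{six}
gives $\lambda(f)\geq6$, which proves (i) and (ii) in this case.

Assume $n>1$. By hypothesis $\C(S)/\C(V)$ has no automorphism of order two, and
in particular $n\geq3$. Hence
\begin{equation}\label{hurwitz}
g-1\geq n(\gamma-1)\geq3(q_f-1).
\end{equation}
So the denominator of $\Lambda_0$ is positive, and the number $\Lambda$ of
Theorem \ref{covers} satisfies $\Lambda\geq\Lambda_0$.

The bundle $\phi_*\omega_{V/B}$ has rank $\gamma$ and degree $\chi_\phi$. By
Fujita's decomposition it has a trivial summand of rank $q(V)-b=q_f$. Thus
$\chi_\phi=0$ if $\gamma=1$. Whenever $\chi_\phi=0$, Theorem \ref{covers}(i)
gives $\lambda(f)\geq\Lambda$. If $\chi_\phi>0$, then $\gamma\geq2$, and
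$\lambda(\phi)\geq6$ by Proposition \ref{six}. So Theorem \ref{covers} gives in
all cases
$$
\lambda(f)\geq\min\{\Lambda,6\}\geq\min\{\Lambda_0,6\}.
$$
This proves (i) and (ii).

Suppose finally that $\lambda(f)=\Lambda_0<6$ and $q_f\geq2$. Then $n>1$ and
$\Lambda=\Lambda_0$, so (\ref{hurwitz}) forces $n=3$ and $\gamma=q_f$. Hence
$q(V)=b+\gamma$, and a fibration of genus $\gamma\geq2$ with this irregularity
is birationally a product \cite{Be}.
\end{proof}

\begin{remark}
Let $g\geq6q_f-5$, and take $c=q_f$ in Example \ref{triple}. The condition
$k\geq3$ holds if $g\equiv1\pmod3$, and also if $g\geq9$. In the first case the
example has slope $\Lambda_0$. In general its slope exceeds $\Lambda_0$ by
$$
\frac{\epsilon(\Lambda_0-3)}{5g+1-6q_f-\epsilon}\leq\frac3{2g-3}.
$$
\end{remark}

\begin{example}\label{abelian}
Let $(A,H)$ be a very general polarized abelian surface of type $(1,g-1)$, with
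$g\geq4$. Blow up the $2g-2$ base points of a general pencil in $|H|$. This
gives a relatively minimal fibration over $\PP^1$ of genus $g$, with $q_f=2$,
$\chi_f=g-1$ and $\lambda(f)=6$.

Only finitely many automorphisms of $A$ preserve $|H|$. So an involution over
$\PP^1$ would come from an involution of $A$ acting trivially on $|H|$. A
non-zero translation does not act trivially, because the theta group has scalar
centre. Nor does a reflection, because both of its eigenspaces in $H^0(A,H)$
are non-zero when $g-1\geq3$ (see \cite[Chapters 4 and 6]{BL}). Hence $f$ is
not a double cover fibration, and Theorem \ref{main}(ii) is sharp for $q_f=2$
and $4\leq g\leq7$.
\end{example}

\begin{remark}\label{open}
The examples of slope $\Lambda_0$ exist as soon as $g\geq3q_f+1$ and
$g\equiv1\pmod3$. Example \ref{abelian} with $g=6$ shows that the inequality
$\lambda(f)\geq\Lambda_0$ can fail for $g=3q_f$. It is natural to ask whether
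this inequality holds for all $g\geq3q_f+1$. Theorem \ref{main} answers this
for $q_f\leq2$. For $3q_f+1\leq g\leq6q_f-6$ we have proved only
$\lambda(f)\geq6$ in general. The proof above does give
$\lambda(f)\geq\Lambda_0$ for all $g$ when $\chi_\phi=0$.
\end{remark}

We end with the application to other fibrations on $S$.

\begin{proof}[Proof of Theorem \ref{pencil}]
Let $C$ be the given curve, and $n$ the degree of $S\to C\times B$. We have
$n\neq1$ because $f$ is not locally trivial, and $n\neq2$ because $f$ is not a
double cover fibration. Now apply Theorem \ref{covers}(i) with $V=C\times B$.
Sharpness follows from Example \ref{triple} with $\epsilon=0$.
\end{proof}

\begin{corollary}
Let $f$ be not locally trivial, with $q_f\geq1$. If $\lambda(f)<24/5$, then $f$
is a double cover fibration, and the Albanese map of $S$ factors through the
quotient by an involution over $B$. The constant $24/5$ cannot be increased.
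\end{corollary}

\begin{proof}
Use Theorem \ref{general}, and Example \ref{triple} with $c=1$ and
$\epsilon=0$.
\end{proof}

\begin{corollary}
Assume that $g\geq3$ and that $f$ is neither locally trivial nor a double cover
fibration. If $\lambda(f)<24(g-1)/(5g-11)$, then every morphism from $S$ onto a
smooth curve of genus at least two factors through $f$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{pencil} applies with $c\geq2$.
\end{proof}

\end{document}
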